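\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}

\begin{document}

\begin{center}
{\bf UNIVERSALITY OF QUENCHED FLUCTUATIONS IN THE COMPOSITE REGIME\\
OF A DISORDERED GROWTH MODEL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Gravner, Tracy and Widom found that oriented digital boiling in a random environment has a composite regime, in which the quenched fluctuations of the height are normal. Their proof depends on an exact formula for Bernoulli increments. We prove the quenched limit theorem for arbitrary increments with slightly more than four moments, in a class of models that also contains the corner growth model. There is a critical direction. On one side of it the fluctuations are normal, with a variance of the same form as in the Bernoulli case, and on the other side they are subdiffusive. When several columns are nearly tied for the highest growth rate, a Brownian last passage law replaces the normal law. If the distribution of the growth rates has tail $x^2/\log^\nu x^{-1}$ at its right edge, the normal limit holds almost surely for every $\nu>2$, and this fails for $\nu=2$. The original theorem required $\nu>8$.

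\medskip
\noindent 2020 {\it Mathematics Subject Classification.} Primary 60K35. Secondary 60K37, 60F05.

\noindent{\it Keywords:} growth model, random environment, last passage percolation, quenched fluctuations, universality.

\section{Introduction}

An interface that grows in a medium with columnar disorder can be pulled along by a single exceptionally fast column. Gravner, Tracy and Widom [GTW3] established such a {\it composite phase} for Oriented Digital Boiling (ODB) by analyzing a Fredholm determinant, and they suggested that it should occur for other dynamics of the same type. Related flat pieces of the limit shape are well understood for exponential and geometric weights, where exact solutions are again available ([SK], [Emr], [EJS]). For general weights in a random environment, Lin and Sepp\"al\"ainen [LS] studied the limit shape near the axes. Our aim is to prove the quenched fluctuation theorem of [GTW3] for general weights, and to find the tail exponent at which its almost sure form breaks down.

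The {\it environment} is an i.i.d.\ sequence $\mu_1,\mu_2,\dots$ of probability measures on $\mathbf R^2$. Given the environment, the entries $\omega_{i,j}=(\e_{i,j},\e'_{i,j})$, $i\ge0$, $j\ge1$, are independent, and those in column $j$ have law $\mu_j$. A {\it path} is a vector $\ell\in\Z_+^n$. We call $\ell_j$ the {\it time} it spends in column $j$ and $|\ell|=\sum_j\ell_j$ its {\it height}. With $t_j=\ell_1+\dots+\ell_j$, put
\[
w(\ell)=\sum_{j=1}^n\Big(\e'_{t_{j-1},j}+\sum_{t_{j-1}<i\le t_j}\e_{i,j}\Big),
\qquad H=H(m,n)=\max_{|\ell|=m}w(\ell).
\]
Then $h_t(x)=H(t-x,x+1)$ is an interface that starts from a single column at the origin and evolves by
\[
h_{t+1}(x)=\max\{h_t(x-1)+\e',\ h_t(x)+\e\},
\]
with a new pair $(\e,\e')$ of law $\mu_{x+1}$ at each update. ODB is the case of Bernoulli $\e$ and $\e'=0$. The case $\e'=\e$ is the corner growth model, that is, queues in series with randomly chosen servers.

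Throughout, $P$, $E$ and $\Var$ are {\it quenched}: they are conditional on the environment. Averages over the environment are written $\langle\,\cdot\,\rangle$. Let $p_j=E\e_{1,j}$, let $b$ be the essential supremum of $p_j$, and let $G$ be the distribution function of $q_j=b-p_j$. The ordered values of $q_1,\dots,q_n$ are $q_{(1)}\le\dots\le q_{(n)}$. We make two standing assumptions.
\begin{itemize}
\item For some $\varrho>4$, $E|\omega_{1,j}|^\varrho$ is bounded by a nonrandom constant.
\item As $q_j\to0$, $\Var\e_{1,j}$ tends to a constant $\sigma^2>0$, uniformly over the possible values of $\mu_j$.
\end{itemize}
In the theorems, $\alpha>0$ is fixed, $n=\lfloor\alpha m\rfloor$ and $m\to\infty$.

We recall Theorem 1 of [GTW3]. For ODB with $b<1$, let $\alpha_c'=\langle p_1(1-p_1)/q_1^2\rangle^{-1}$ and $\alpha<\alpha_c'$. After an explicit centering, the quenched law of $H/\sqrt n$ is then asymptotically normal with variance $b(1-b)(1/\alpha-1/\alpha_c')$. The convergence holds in probability if $G(x)=o(x^2/\log x^{-1})$ and
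\begin{itemize}
\item[(a)] $G(x)\sim G(y)$ whenever $x\sim y\to0$.
\end{itemize}
It holds almost surely if, for some $\gamma$ and some $\nu>2\gamma+4$, $G(x)=O(x^2/\log^\nu x^{-1})$ and
\begin{itemize}
\item[(a$'$)] $G(x)/x^\gamma$ is nonincreasing near $0$.
\end{itemize}
The last two conditions force $\nu>8$.

We use the following conditions as $x\to0$.
\begin{itemize}
\item[(T)] $G(x)=O(x^2/\log^\nu x^{-1})$ for some $\nu>2$.
\item[(D)] $G(2x)=O(G(x))$.
\item[(L)] For some $\nu>2$, the function $(G\log^\nu(1/G))^{1/2}$ is Lipschitz on an interval $[0,x_0]$.
\end{itemize}
Condition (a) implies (D), and (D) is equivalent to condition (b) of [GTW3]. Conditions (T) and (a$'$) together imply (L), because (a$'$) gives $G'\le\gamma G/x$. All three conditions hold for $G(x)=x^\eta$ with $\eta>2$. Conditions (T) and (L) also hold for tails such as $e^{-1/x}$, which satisfy neither (a) nor (a$'$).

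\begin{theorem}
Assume {\rm(T)}. There is a nonrandom $\alpha_c'\in(0,\infty)$ with the following properties.

{\rm(i)} If $\alpha\ge\alpha_c'$, then almost surely $E|H-EH|=o(\sqrt n)$.

{\rm(ii)} Let $\alpha<\alpha_c'$, let $\tau^2=\sigma^2(1/\alpha-1/\alpha_c')$, and let $\Phi$ be the standard normal distribution function. Then
\begin{equation}\label{clt}
\sup_s\Big|P\Big(\frac{H-EH}{\tau\sqrt n}\le s\Big)-\Phi(s)\Big|\to0
\end{equation}
in probability under {\rm(a)}, and almost surely under {\rm(L)}. Under {\rm(D)}, \eqref{clt} holds in probability if and only if $\sqrt n\,(q_{(2)}-q_{(1)})\to\infty$ in probability.
\end{theorem}

For ODB under (T) and (a), comparison with [GTW3] shows that the two constants $\alpha_c'$ agree.

Part (ii) comes from a more precise statement, which identifies the entries responsible for the fluctuations. Write $\kappa=1/\alpha_c'$ and $T=m-\lceil\kappa n\rceil$. Fix $k\ge1$, and let $j_1<\dots<j_k$ be $k$ columns with the smallest $q_j$, $j\le n$. Define
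\begin{gather*}
W_i(t)=\sum_{s=1}^t\big(\e_{\lfloor\kappa j_i\rfloor+s,\,j_i}-p_{j_i}\big),\qquad
W(r)=\sum_{i=1}^k\big[W_i(r_1+\dots+r_i)-W_i(r_1+\dots+r_{i-1})\big],\\
\Lambda=\max_{r\in\Z_+^k,\ |r|=T}\Big(W(r)-\sum_{i=1}^k r_i(q_{j_i}-q_{(1)})\Big).
\end{gather*}
Thus $\Lambda$ is a last passage time across $k$ columns only. The competition from the remaining columns is measured by
\[
\Gamma_{n,k}=\frac1{\sqrt n}\sum_{i>k:\ q_{(i)}<2q_{(1)}}\frac1{\sqrt i\,(q_{(i)}-q_{(1)})}\in[0,\infty].
\]

\begin{theorem}
Assume {\rm(T)} and $\alpha<\alpha_c'$. For almost every environment and every $k$,
\[
E\big|(H-EH)-(\Lambda-E\Lambda)\big|=o(\sqrt n)
\]
along any sequence $m\to\infty$ on which $\Gamma_{n,k}\to0$.
\end{theorem}

For $k=1$, $\Lambda$ is a sum of $T$ consecutive centered entries of the best column. This confirms, for general weights, the heuristic picture in the introduction of [GTW3]. For larger $k$, Donsker's theorem approximates $\Lambda$ by a Brownian last passage time with drifts. In particular, if the $k$ best columns are tied, the limit is the centered largest eigenvalue of a $k\times k$ GUE matrix ([GW], [Bar], [GTW1]).

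The exponent in our almost sure statement is optimal, whatever the weights are.

\begin{theorem}
Let $G(x)=x^2/\log^2x^{-1}$ near $0$, and define $\tau$ as above with any constant $\alpha_c'\in(0,\infty]$. For almost every environment, \eqref{clt} fails for all sufficiently small $\alpha$. It also fails if $EH$ is replaced by any other function of the environment.
\end{theorem}

This $G$ satisfies (a) and (a$'$), and for ODB it satisfies all the conditions of [GTW3] for convergence in probability. So the two modes of convergence do require different hypotheses.

We mention what is not proved here. For general weights we have no closed formula for $EH$ or $\alpha_c'$. Our $\alpha_c'$ is the transition point of the fluctuations, and we do not show that the flat part of the limit shape ends there. Also, for tails $x^2/\log^\nu x^{-1}$ with $1<\nu\le2$, [GTW3] gives convergence in probability for ODB, and our method does not extend this to general weights.

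The main tool is Lemma 3.1. Since the columns are independent and invariant under vertical shifts, time can be cut out of some columns and inserted into others at little cost in entropy. This bounds the time that a good path spends in any set of columns, with no logarithmic loss. Section 2 collects concentration estimates. Section 3 proves Lemma 3.1 and shows that columns in which the path spends little time do not contribute to the fluctuations. Section 4 constructs $\alpha_c'$. Section 5 proves Theorem 2 and all of Theorem 1 except the statement under (L). That statement and Theorem 3 are proved in Section 6.

\section{The basic set-up}

In Sections 2 and 3 the environment is deterministic and only the moment bound is used. Constants $C$ depend only on that bound. We write $N=m+n$. A path of height $m$ visits the $N$ sites $(i,j)$ with $t_{j-1}\le i\le t_j$, and these form a chain for the coordinatewise order in the box $[0,m]\times[1,n]$. Ties between maximizing paths are broken lexicographically. For an interval $I$ of columns, $f_I(s)$ is the expected maximal weight at height $s$ in the model formed by these columns. We put $f=f_{[1,n]}$, so that $f(m)=EH$.

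The first lemma is standard; compare [Mar].

\begin{lemma}
Let $\xi_e\ge0$ be independent, with $\|\xi_e\|_s\le a$ for some $s>2$. The maximum of $\sum\xi_e$ over chains in the box has mean at most $C_saN$.
\end{lemma}

\begin{proof}
There are at most $(2eN/k)^{2k}$ chains of size $k$. If the $\xi_e$ are Bernoulli with parameters at most $\rho$, and $y=2eN\sqrt\rho$, the mean is therefore at most $\sum_k\min(1,y^2/k^2)\le2y$. Apply this to $1\{\xi_e>u\}$, with $\rho=\min(1,(a/u)^s)$, and integrate over $u$.
\end{proof}

In particular $|f(m)|\le CN$. A {\it passage functional} is a variable $Y=\max_{\ell\in\mathcal P}(w(\ell)+a(\ell))$, where $\mathcal P$ is a nonempty set of paths of height at most $m$, and $\mathcal P$ and $a$ are nonrandom.

\begin{lemma}
Let $Y_1,\dots,Y_M$ be passage functionals, $u>0$, and $\sum_ie^{-S_i}\le1$. Then
\begin{equation}\label{max1}
E\max_i\,(Y_i-EY_i-uS_i)\le CN/u.
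\end{equation}
Moreover,
\begin{equation}\label{max2}
E\max_iY_i\le\max_iEY_i+C\sqrt{N\log M},\qquad \Var Y_i\le CN.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\omega$ be an independent copy of $\omega$. By Jensen's inequality we may replace $Y_i-EY_i$ in \eqref{max1} by $X_i=Y_i(\omega)-Y_i(\tilde\omega)$. The joint law is unchanged if we exchange $\omega_e$ and $\tilde\omega_e$ according to independent fair signs $\eta_e$. Given $\omega$ and $\tilde\omega$, we then have $X_i=F_i(\eta)-F_i(-\eta)$, where $F_i$ is convex with Lipschitz constant at most $\sqrt V$, and $V$ is the maximum of $\sum|\omega_e-\tilde\omega_e|^2$ over chains.

Talagrand's concentration inequality for convex Lipschitz functions of independent signs (see [BLM]) gives $E_\eta e^{X_i/u}\le e^{CV/u^2}$ and $E_\eta X_i^2\le CV$. Hence
\[
E_\eta\max_i(X_i-uS_i)\le u\log\sum_ie^{-S_i}E_\eta e^{X_i/u}\le CV/u.
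\]
By Lemma 2.1, $EV\le CN$. This proves \eqref{max1} and the variance bound. For the remaining claim take $S_i=\log M$ and optimize $u$.
\end{proof}

Split $[1,n]$ into $M$ intervals $I_1,\dots,I_M$. There are at most $(eN/M)^M$ ways to distribute the time $m$ among them, so \eqref{max2} gives
\begin{equation}\label{cut}
0\le f(m)-\max_{s_1+\dots+s_M=m}\sum_if_{I_i}(s_i)\le C\sqrt{NM\log(eN/M)}.
\end{equation}

\begin{lemma}
The function $f$ is concave on $\Z_+$.
\end{lemma}

\begin{proof}
Allow paths to start from any row $t_0$. The weight is a sum of functions of the individual $t_j$. So the total weight of two paths is unchanged when their sequences $(t_j)$ are replaced by the coordinatewise minimum and maximum. Apply this to optimal paths from row $0$ to row $m+1$ and from row $1$ to row $m$. Taking means gives $f(m+1)+f(m-1)\le2f(m)$.
\end{proof}

For a set $A$ of columns, let $w^A$, $H^A$ and $f^A$ refer to the model in which the entries in $A$ are replaced by their means. This model also satisfies the moment bound.

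\begin{lemma}
The variable $\Xi_A=\max_{|\ell|\le m}|w(\ell)-w^A(\ell)|$ has mean at most $C\sqrt{N|A|}$.
\end{lemma}

\begin{proof}
Divide the rows $0,\dots,m$ into at most $|A|$ blocks of length at most $h=\lceil(m+1)/|A|\rceil\le2N/|A|$. For each block and each column of $A$, let $\xi$ be the largest absolute centered sum of consecutive $\e$'s in that block, plus the largest absolute centered $\e'$ there. By Doob's inequality, $\|\xi\|_4\le C\sqrt h$. The cells met by a path form a chain in an $|A|\times|A|$ array. Lemma 2.1 gives $E\Xi_A\le C|A|\sqrt h$.
\end{proof}

The reason for introducing $w^A$ is the following identity. If $r\in\Z_+^n$ is supported on $A$, then
\begin{equation}\label{shift}
\big(w^A(\ell+r)\big)_{\ell}\ \overset d=\ \Big(w^A(\ell)+\sum_jr_jp_j\Big)_{\ell}.
\end{equation}
Indeed, adding $r$ moves the rows used in a column $j\notin A$ up by $\sum_{i<j}r_i$, which does not depend on $\ell$. Taking $A=\{j\}$ and using Lemma 2.4, we obtain
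\begin{equation}\label{insert}
f(m)\ge f(s)+(m-s)p_j-C\sqrt N\qquad(s\le m,\ j\le n).
\end{equation}

\section{Preliminary lemmas I: occupation times and influences}

We call $-p_j$ the {\it cost} of column $j$. Given positive numbers $\Delta_j$, $j\in A$, with increasing rearrangement $\Delta_{(i)}$, define
\[
\|A\|_\Delta=\int_0^\infty\sqrt{\#\{j\in A:\Delta_j\le x\}}\,\frac{dx}{x^2}
=\sum_i\frac{\sqrt i-\sqrt{i-1}}{\Delta_{(i)}}.
\]
This quantity is increasing and subadditive in $A$, and it is at least $1/\min_A\Delta_j$.

\begin{lemma}
Suppose the columns $j\in A$ have costs $\Delta_j>0$. Let $\ell$ be any random path of height $m$, and put $D=\max_{s\le m}f(s)-Ew(\ell)$. Then
\begin{align}
\sum_{j\in A}\Delta_jE\ell_j&\le2D+C\sqrt{N|A|},\label{occ1}\\
\sum_{j\in A}E\ell_j&\le\frac{2D}{\min_A\Delta_j}+C\sqrt N\,\|A\|_\Delta.\label{occ2}
\end{align}
\end{lemma}

\begin{proof}
Let $u=\sqrt{N/|A|}$. For $z\in\Z_+^A$, define $r=r(z)$, supported on $A$, by $r_j=\lceil uz_j/\Delta_j\rceil$. When $|r|\le m$, let $Y_z$ be the maximum of $w^A$ over paths of height $m$ that dominate $r$ coordinatewise. By \eqref{shift},
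\[
EY_z=f^A(m-|r|)-\sum_jr_j\Delta_j\le\max_{s\le m}f(s)+E\Xi_A-u|z|.
\]
Put $z_j^*=\lfloor\Delta_j\ell_j/u\rfloor$. Then $\ell\ge r(z^*)$, so $w(\ell)\le Y_{z^*}+\Xi_A$. The numbers $S_z=|A|+|z|/2$ satisfy $\sum_ze^{-S_z}\le1$, because $e^{-1}<1-e^{-1/2}$. Hence \eqref{max1} gives
\[
Ew(\ell)\le\max_{s\le m}f(s)+2E\Xi_A-\tfrac12uE|z^*|+u|A|+CN/u.
\]
By Lemma 2.4, $uE|z^*|\le2D+C\sqrt{N|A|}$. Since $\sum_A\Delta_j\ell_j\le u(|z^*|+|A|)$, this proves \eqref{occ1}. For \eqref{occ2}, apply \eqref{occ1} to $\{j\in A:\Delta_j\le x\}$ and integrate against $x^{-2}dx$ over $x\ge\min_A\Delta_j$.
\end{proof}

The next lemma combines the averaging device of Benjamini, Kalai and Schramm [BKS] with Friedgut's argument [Fri] for approximating a function by one that depends on few coordinates. Binary encodings of general weights were used for variance bounds in [DHS], and directed models were treated in [Gra]. Let $\F_B$ be the $\sigma$-field generated by the entries in the columns of $B$. Call a column {\it heavy} if the optimal path spends mean time more than $N^{1/4}$ in it. There are at most $N^{3/4}$ heavy columns.

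\begin{lemma}
Consider a sequence of models with $N\to\infty$ and $n=O(m)$, and sets $B$ of columns. Suppose the optimal path spends mean time $o(N)$ in the heavy columns outside $B$. Then
\[
E\big|H-E(H\mid\F_B)\big|=o(\sqrt N).
\]
\end{lemma}

\begin{proof}
{\it Averaging.} Let $H_i$ be the maximal weight from row $i$ to row $m+i$, and let $H'=H(m+1,n)$. Extending a path by one step shows that
\[
H'-H_0\ge\e_{m+1,n},\qquad H'-H_1\ge\e'_{0,1}+\e_{1,1}-\e'_{1,1}.
\]
Both differences have mean $f(m+1)-f(m)$, which by Lemma 2.3 is at most $(f(m)-f(0))/m=O(1)$. Thus $E|H_1-H_0|=O(1)$. With $R=\lceil N^{1/3}\rceil$ and $\tilde H=R^{-1}\sum_{i<R}H_i$, it follows that $E|\tilde H-H|=o(\sqrt N)$.

Let $\chi_e$ be the fraction of the $R$ optimal paths that visit the site $e$. Changing $\omega_e$ to $\omega_e^*$ decreases $\tilde H$ by at most $\chi_e|\omega_e-\omega_e^*|$. Let $\ell$ be the optimal path for $H$. By shift invariance, the numbers $E\chi_e$ in column $j$ have sum $E\ell_j+1$, and each is at most $(E\ell_j+1)/R$. The hypothesis therefore gives
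\begin{equation}\label{infl}
\sum_{e\text{ outside }B}(E\chi_e)^{7/6}=o(N).
\end{equation}

{\it Encoding.} Fix $\theta>0$ and $\varrho'\in(4,\varrho)$. There is $K=K(\theta)$ such that each $\omega_e$ can be written as a function of $K$ fair bits and an independent variable $U_e$, in such a way that resampling $U_e$ changes $\omega_e$ by at most $\theta$ in $L^{\varrho'}$. To see this, divide a large square into small cells and regard its exterior as one more cell. Assign to the cells consecutive subintervals of $[0,1]$, with lengths equal to their probabilities, and select the cell by a uniform variable. Take as bits its first $K$ binary digits, and let $U_e$ contain all the remaining randomness. Outside an event of arbitrarily small probability, resampling $U_e$ keeps $\omega_e$ in the same small cell. H\"older's inequality controls that event, uniformly in the law of $\omega_e$.

Let $g$ be the conditional expectation of $\tilde H$ given all the bits. The Efron--Stein inequality in the variables $U_e$ and Lemma 2.1 give
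\[
E(\tilde H-g)^2\le E\sum_e\chi_e|\omega_e-\omega_e^*|^2\le C\theta^2N.
\]

{\it Fourier expansion.} For a bit $i$ at the site $e$, let $D_ig$ be half the difference between $g$ and its value with this bit flipped. Let $\zeta_i$ be the size of the resulting change in $\omega_e$. By Jensen's inequality and symmetry, $\|D_ig\|_s\le\|\chi_e\zeta_i\|_s$ for $s\ge1$. Lemma 2.1 and H\"older's inequality now give
\[
\sum_i\|D_ig\|_2^2\le CKN,\qquad
\|D_ig\|_{6/5}\le\|\zeta_i\|_4\|\chi_e\|_{12/7}\le C(E\chi_e)^{7/12}.
\]
The Bonami--Beckner inequality (see [BLM]) states that the Fourier--Walsh coefficients of any function $F$ of fair bits satisfy $\sum_S5^{-|S|}\hat F(S)^2\le\|F\|_{6/5}^2$. Apply it to each $D_ig$, and treat $|S|\le d$ and $|S|>d$ separately. By \eqref{infl},
\[
\sum_{S\text{ contains a bit outside }B}\hat g(S)^2
\le5^d\sum_{i\text{ outside }B}\|D_ig\|_{6/5}^2+\frac1d\sum_i\|D_ig\|_2^2
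\le o(N)+\frac{CKN}d.
\]
So $H$ is within $C(\theta+\sqrt{K/d}+o(1))\sqrt N$, in $L^1$, of a function of the bits in $B$. The conditional expectation of $H$ given all bits and all $U_e$ in $B$ is $E(H\mid\F_B)$, so its distance from $H$ is at most twice as large. Let $d\to\infty$ and then $\theta\to0$.
\end{proof}

\section{Preliminary lemmas II: the critical value}

From now on the environment is random. Subtracting $b$ from every $\e_{i,j}$ changes $H$ by the constant $bm$, so we take $b=0$. Column $j$ then has cost $q_j$, and we write $\|A\|=\|A\|_q$. In Sections 4 and 5 we assume (T), and constants may depend on the law of the environment. Let $G_n$ be the empirical distribution function of $q_1,\dots,q_n$. Fix $\beta\in(1/2,(\nu-1)/2)$ and put
\[
\delta_n=n^{-1/2}\log^\beta n,\qquad
\J(y)=\int_0^\infty\sqrt{G(x\wedge y)}\,\frac{dx}{x^2}.
\]
By (T), $\J(\infty)<\infty$ and $\J(y)\to0$ as $y\to0$.

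\begin{lemma}
The variables $\|[1,n]\|^2/n$ are uniformly integrable. Almost surely:

{\rm(i)} $n^{-1/2}\|\{j\le n:q_j\le y\}\|\to\J(y)$ for all $y\in(0,\infty]$;

{\rm(ii)} $\|A_n\|=o(\sqrt n)$ whenever $A_n\subset[1,n]$ and $|A_n|=o(n)$;

{\rm(iii)} $\sup_nG_n(x)=o(x^2)$ as $x\to0$;

{\rm(iv)} $q_{(1)}\to0$, and $q_{(1)}\ge2\delta_n$ for large $n$.
\end{lemma}

\begin{proof}
Let $G^*=\sup_nG_n$. As $G_n(x)$ is a reverse martingale, $G^*(x)>u$ has probability at most $G(x)/u$. So $\langle\sqrt{G^*(x)}\rangle\le2\sqrt{G(x)}$, and almost surely $\int_0^\infty\sqrt{G^*(x)}\,x^{-2}dx<\infty$. Dominated convergence gives (i) and (ii). The integral over $[x,2x]$ tends to $0$, which gives (iii). Since $\sum_jG(2\delta_j)<\infty$ and $\delta_j$ eventually decreases to $0$, the Borel--Cantelli lemma gives (iv).

By Minkowski's inequality, $\langle\|[1,n]\|^2\rangle\le n\J(\infty)^2$. Together with (i), Fatou's lemma and Scheff\'e's lemma, this shows that $\|[1,n]\|^2/n$ converges in $L^1$.
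\end{proof}

To measure how much time a path spends in ordinary columns, we give it a small reward for doing so. For $\delta\ge0$, the {\it $\delta$-model} is obtained by adding $\min(\delta,q_j/2)$ to every $\e_{i,j}$. Its costs are at least $q_j/2$. Write $f_{I,\delta}$ for the function $f_I$ in this model, and define
\[
\Psi_I(\delta)=\sup_{s\ge0}f_{I,\delta}(s),\qquad
v_I(\delta)=\frac{\Psi_I(\delta)-\Psi_I(0)}\delta.
\]
Both are $0$ if $I$ is empty.

Suppose that $f_{I,\delta}(s)=\max_{s'\le s}f_{I,\delta}(s')$. Then \eqref{occ2} applies with $D=0$ to the optimal path of height $s$. With $A=I$ it gives $s\le C\sqrt{s+|I|}\,\|I\|$. The $q_j$ are bounded, so $|I|\le C\|I\|^2$, and we conclude that $s+|I|\le C\|I\|^2$. In particular, the supremum is attained at some $s_I(\delta)$, and the optimal path $\ell$ at that height satisfies
\begin{equation}\label{free}
s_I(\delta)+|I|\le C\|I\|^2,\qquad
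\sum_{j\in A}E\ell_j\le C\|I\|\,\|A\|\quad(A\subset I).
\end{equation}
It follows that $|\Psi_I(\delta)|\le C\|I\|^2$ and $0\le v_I(\delta)\le s_I(\delta)\le C\|I\|^2$.

\begin{lemma}
There is a nonrandom $\kappa\in[0,\infty)$ such that, almost surely, for every sequence $\delta=\delta(n)\to0$ with $\delta\ge\delta_n$,
\[
\Psi_I(\delta)=\Psi_I(0)+\kappa\delta|I|+o(n\delta)
\]
uniformly over intervals $I\subset[1,n]$.
\end{lemma}

\begin{proof}
{\it Step 1: near additivity.} By \eqref{cut}, \eqref{free} and Lemma 4.1(i), the following holds almost surely for large $n$. For every $\delta$ and every splitting of an interval $I\subset[1,n]$ into $M$ intervals,
\begin{equation}\label{add}
0\le\Psi_I(\delta)-\sum_i\Psi_{I_i}(\delta)\le C\sqrt{nM\log(en/M)}.
\end{equation}
The left inequality always holds. By Kingman's theorem, for each $\delta$ the ratio $\Psi_{[1,n]}(\delta)/n$ has an almost sure nonrandom limit $\psi(\delta)$. Apply \eqref{add} to blocks of a fixed length $L\ge2$ and use the law of large numbers. This block argument, in the spirit of [Ale], gives
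\begin{equation}\label{rate}
0\le\psi(\delta)-\langle\Psi_{[1,L]}(\delta)\rangle/L\le C\sqrt{L^{-1}\log L},
\end{equation}
uniformly in $\delta$. Put $v(\delta)=(\psi(\delta)-\psi(0))/\delta\ge0$.

{\it Step 2: near convexity.} Let $0<\delta\le\delta'$. The reward $\min(\delta,q_j/2)$ equals $(\delta/\delta')\min(\delta',q_j/2)$ when $q_j>2\delta'$, and otherwise exceeds it by at most $\delta$. Take the optimal path $\ell$ for $\Psi_I(\delta)$ and evaluate it in the $0$-model and in the $\delta'$-model. We get
\[
\Psi_I(\delta)\le\Big(1-\frac\delta{\delta'}\Big)\Psi_I(0)+\frac\delta{\delta'}\Psi_I(\delta')
+\delta\sum_{j\in I:\ q_j\le2\delta'}E\ell_j.
\]
By \eqref{free} and Lemma 4.1(i), for fixed $\delta'$,
\begin{equation}\label{mono}
v_I(\delta)\le v_I(\delta')+Cn\J(2\delta')+o(n),
\end{equation}
uniformly in $I\subset[1,n]$ and $\delta\le\delta'$. If instead $\delta'\to0$ with $n$, the same argument gives $v_I(\delta)\le v_I(\delta')+o(n)$.

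From \eqref{mono}, $v(\delta)\le v(\delta')+C\J(2\delta')$. Hence $\limsup_{\delta\to0}v(\delta)\le\liminf_{\delta'\to0}v(\delta')$, and the limit
\[
\kappa=\lim_{\delta\to0}v(\delta)
\]
exists and is finite.

{\it Step 3: the upper bound.} Fix a rational $\delta'>0$. By \eqref{add} with $M=2$ and Kingman's theorem, $v_I(\delta')=|I|v(\delta')+o(n)$ uniformly in $I\subset[1,n]$. Insert this in \eqref{mono} and then let $\delta'\to0$. For every sequence $\delta\to0$ we obtain $v_I(\delta)\le\kappa|I|+o(n)$, uniformly in $I$.

{\it Step 4: the lower bound.} It is enough to show that
\begin{equation}\label{low}
v_{[1,n]}(\delta_n)\ge\kappa n-o(n)\qquad\text{along }n=2^d.
\end{equation}
Indeed, split $[1,n]$ into $I$ and at most two other intervals. Since $\sqrt{n\log n}=o(n\delta_n)$, \eqref{add}, \eqref{low} and Step 3 give $v_I(\delta_n)\ge\kappa|I|-o(n)$. Step 2 extends this to all sequences $\delta\ge\delta_n$ that tend to $0$. A general $n$ is handled by passing to the next power of $2$.

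To prove \eqref{low}, split $[1,n]$ into $M$ blocks $I_i$ of length $L=n/M$, where $M$ is a power of $2$ of order $\log^{\beta-1/2}n$. Then $\sqrt{L^{-1}\log L}=o(\delta_n)$. By \eqref{add}, $v_{[1,n]}(\delta_n)\ge\sum_iv_{I_i}(\delta_n)-o(n)$. The variables $v_{I_i}(\delta_n)/L$ are i.i.d.\ and nonnegative. By \eqref{rate} their mean tends to $\kappa$, and by Lemma 4.1 they are uniformly integrable as $n$ varies.

Given $\theta>0$, truncate them at a constant level so that the mean is at least $\kappa-\theta$ for large $n$. By Hoeffding's inequality, their average is below $\kappa-2\theta$ with probability at most $e^{-cM}$. This is summable over $d$, and \eqref{low} follows.
\end{proof}

We define $\alpha_c'=1/\kappa$. The next lemma shows that $\kappa>0$.

\section{Asymptotic evaluation of the height}

Fix an environment for which the conclusions of Section 4 hold. Write $q=q_{(1)}$ and $\Psi=\Psi_{[1,n]}$. By Lemma 4.1,
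\begin{equation}\label{scales}
\sqrt{n\log n}=o(nq),\qquad \#\{j\le n:q_j\le4q\}=o(nq^2),
\end{equation}
and Lemma 4.2 applies with $\delta=q/2$, $q$ and $2q$. In the $q/2$-model all of the first $n$ columns receive the same reward $q/2$. So $s^*=s_{[1,n]}(q/2)$ maximizes $f(s)+qs/2$.

\begin{lemma}
We have $s^*=\kappa n+o(n)$ and $f(s^*)=\Psi(0)+o(nq)$. Moreover, $\kappa>0$.
\end{lemma}

\begin{proof}
First, $s^*\ge v_{[1,n]}(q/2)=\kappa n+o(n)$. By \eqref{free} and Lemma 4.1(ii), the optimal path of height $s^*$ spends mean time $o(n)$ in the columns with $q_j<2q$. Evaluating it in the $q$-model gives
\[
\Psi(q)\ge\Psi(q/2)+\tfrac12q\,(s^*-o(n)).
\]
Lemma 4.2 now yields $s^*\le\kappa n+o(n)$, and then $f(s^*)=\Psi(q/2)-qs^*/2=\Psi(0)+o(nq)$.

Suppose $\kappa=0$. Then there are $e^{o(n)}$ paths of height $s^*$, each with mean weight at most $f(0)$. By \eqref{max2}, $\Psi(0)\le f(0)+o(n)$. Now consider the path that takes one step up in each column if the entry $\e$ collected by that step is positive, and no step otherwise. Its height is at most $n$, and its mean weight is $f(0)+\sum_jE\e_{1,j}^+$. By \eqref{max2}, this is at most $\Psi(0)+o(n)$. As this holds for almost every environment, $\langle E\e_{1,1}^+\rangle=0$. But $E\e_{1,j}^+\ge\frac12E|\e_{1,j}+q_j|-q_j$, which by the standing assumptions is positive when $q_j$ is small. This is a contradiction.
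\end{proof}

\begin{proof}[Proof of Theorem 1(i)]
Here $m\le\kappa n+O(1)$. Work in the $q/2$-model, which has the same optimal paths as the original one, and let $D$ be as in Lemma 3.1 for the optimal path. If $m\le s^*$, then $D=0$ by concavity. If $m>s^*$, then \eqref{insert}, applied to the best column, gives $D\le(m-s^*)q/2+C\sqrt N=o(nq)$. By \eqref{occ2} and Lemma 4.1(ii), the mean time in the heavy columns is $o(n)$. Lemma 3.2 with $B=\emptyset$ finishes the proof.
\end{proof}

We turn to the composite regime. Let $B=\{j_1,\dots,j_k\}$, and let $I_0,\dots,I_k$ be the intervals, possibly empty, into which $B$ divides the other columns. Constants may now depend on $k$ and on an upper bound for $m/n$. Call a random path $\ell$ of height $m$ {\it nearly optimal} if $Ew(\ell)\ge f(m)-O(\sqrt n)$. By Lemma 2.4, the maximizer of $w^B$ is nearly optimal.

\begin{lemma}
Suppose that $m=O(n)$, $\liminf m/n>\kappa$ and $\Gamma_{n,k}\to0$. Let $\ell$ be nearly optimal. Then:

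{\rm(i)} its mean time in any nonrandom set of $o(n)$ columns outside $B$ is $o(n)$;

{\rm(ii)} $E\big|\sum_{j\in I_i}\ell_j-\kappa|I_i|\big|=o(n)$ for $0\le i\le k$.
\end{lemma}

\begin{proof}
(i) Add $q$ to every $\e_{i,j}$, so that the costs become $\Delta_j=q_j-q$. By \eqref{insert}, $D=O(\sqrt n)$ in this model. We have $\Delta_j\ge q_j/2$ when $q_j\ge2q$. So a set $A$ as in (i) satisfies
\[
\|A\|_\Delta\le C\sqrt n\,\Gamma_{n,k}+2\|A\|=o(\sqrt n),
\]
and \eqref{occ2} proves the claim.

(ii) Return to the original model. Let $A=B\cup\{j\le n:q_j<4q\}$, so that $|A|=o(nq^2)$. Let $U_i(\ell)$ be the time spent in $I_i\setminus A$. For $\lambda\in\{0,2q\}^{k+1}$, put
\[
Y_\lambda=\max_{|\ell|=m}\Big(w(\ell)+\sum_{j\in A}q_j\ell_j+\sum_i\lambda_iU_i(\ell)\Big).
\]
This is the maximal weight in a model with cost $0$ on $A$ and cost $q_j-\lambda_i$ on $I_i\setminus A$. We claim that
\begin{equation}\label{Ylam}
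EY_\lambda\le\Psi(0)+\kappa\sum_i\lambda_i|I_i|+o(nq).
\end{equation}

Fix $\theta\in(0,1)$ and raise the costs on $A$ to $\theta q$. This loses at most $\theta qm$. In the new model, pass to the height $s\le m$ with the largest expected maximal weight. By \eqref{occ1} with $D=0$, the optimal path of that height spends mean time at most $C\sqrt{n|A|}/(\theta q)=o(n)$ in $A$. Hence we lose only $o(nq)$ more if we change the costs on $A$ to any values in $[0,4q]$. Choose them so that the columns of $B$ have cost $q$ and each $I_i$ carries the $\lambda_i$-model. This is consistent off $A$, where $\min(\lambda_i,q_j/2)=\lambda_i$. By \eqref{cut} and \eqref{scales},
\[
EY_\lambda\le\sum_i\Psi_{I_i}(\lambda_i)+\theta qm+o(nq).
\]
Superadditivity gives $\sum_i\Psi_{I_i}(0)\le\Psi(0)+O(1)$. As $\theta$ is arbitrary, Lemma 4.2 now gives \eqref{Ylam}.

Every path of height $m$ has $\sum_Aq_j\ell_j\ge q(m-\sum_iU_i)$. Therefore
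\[
w(\ell)+\sum_i(\lambda_i-q)(U_i-\kappa|I_i|)\le Y_\lambda-\kappa\sum_i\lambda_i|I_i|-q(m-\kappa n).
\]
Here $\lambda_i-q=\pm q$. Maximize over the $2^{k+1}$ choices of $\lambda$ and use \eqref{max2} and \eqref{Ylam}. This gives
\[
Ew(\ell)+q\sum_iE\big|U_i-\kappa|I_i|\big|\le\Psi(0)-q(m-\kappa n)+o(nq).
\]
On the other hand, $m\ge s^*$ for large $n$, so \eqref{insert} and Lemma 5.1 give
\[
Ew(\ell)\ge f(s^*)-q(m-s^*)-O(\sqrt n)=\Psi(0)-q(m-\kappa n)-o(nq).
\]
Thus $E|U_i-\kappa|I_i||=o(n)$. By (i), the mean time in $A\setminus B$ is also $o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Identify $r\in\Z_+^k$ with a vector supported on $B$, and write $\Delta\cdot r=\sum_ir_i(q_{j_i}-q)$. Fix an integer $M>k+1$, and let
\[
h=\lfloor T/M\rfloor,\qquad T'=(M-k-1)h,\qquad m'=m-T'.
\]
Let $\mathcal R$ be the set of $r\in(h\Z_+)^k$ with $|r|=T'$. Its size depends only on $M$ and $k$. For $r\in\mathcal R$, let $Y_r$ be the maximum of $w^B(\ell)$ over $\ell\ge r$ with $|\ell|=m$.

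Since $\liminf m'/n>\kappa$, Lemma 5.2 applies to the maximizer of $w^B$ at height $m'$. The entries in $B$ are constant in this model, so part (i) and Lemma 3.2 give $E|H^B(m',n)-f^B(m')|=o(\sqrt n)$. By \eqref{shift},
\begin{equation}\label{Yr}
E|Y_r-a+\Delta\cdot r|=o(\sqrt n),\qquad\text{where }a=f^B(m')-qT'.
\end{equation}

Say that a path $\ell$ of height $m$ is {\it close to} $r$ if $\ell\ge r$ and
\[
\sum_i\Big|\sum_{j\in I_i}\ell_j-\kappa|I_i|\Big|\le h/2.
\]
By \eqref{shift} and Lemma 5.2(ii), with $P$-probability tending to $1$ the maximizer for each $Y_r$ is close to $r$. With probability tending to $1$ the optimal path for $H$ also satisfies the displayed inequality. It then spends time at least $(M-1)h$ in $B$, so it dominates some $r\in\mathcal R$ and is close to it.

For large $n$, a path close to $r$ enters and leaves column $j_i$ within $(k+3)h$ rows of $\lfloor\kappa j_i\rfloor+r_1+\dots+r_{i-1}$ and $\lfloor\kappa j_i\rfloor+r_1+\dots+r_i$, respectively. Hence
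\[
|w(\ell)-w^B(\ell)-W(r)|\le\Omega,
\]
where $\Omega$ is $2k$ times the largest absolute centered sum of at most $(k+3)h$ consecutive $\e$'s, plus $k$ times the largest absolute centered $\e'$, in the columns of $B$ up to row $m$. Cover these rows by $O(M)$ blocks of length $h$ and use Doob's inequality in $L^4$. This gives $E\Omega\le CM^{-1/4}\sqrt n+O(n^{1/4})$, with $C$ independent of $M$. So with probability tending to $1$,
\begin{equation}\label{Hgrid}
\Big|H-\max_{r\in\mathcal R}\big(Y_r+W(r)\big)\Big|\le\Omega.
\end{equation}

Every vector in the definition of $\Lambda$ dominates a member of $\mathcal R$. Conversely, a member of $\mathcal R$ can be completed to total time $T$ in the best column without changing $\Delta\cdot r$. Therefore
\begin{equation}\label{Lgrid}
\Big|\Lambda-\max_{r\in\mathcal R}\big(W(r)-\Delta\cdot r\big)\Big|\le\Omega.
\end{equation}
By \eqref{Yr}--\eqref{Lgrid}, outside an event of probability $o(1)$ the variable $X=H-\Lambda$ differs from $a$ by at most a variable of mean $(CM^{-1/4}+o(1))\sqrt n$. Also $\Var X=O(n)$ by Lemma 2.2. Compare $X$ with an independent copy, and use the Cauchy--Schwarz inequality on the exceptional event. We get $E|X-EX|\le(CM^{-1/4}+o(1))\sqrt n$. Now let $M\to\infty$.
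\end{proof}

\begin{proof}[Proof of Theorem 1(ii), convergence in probability]
For $k=1$ we have $\Lambda=W_1(T)$ and $\sigma^2T/n\to\tau^2$. By Theorem 2 and Lyapunov's central limit theorem, \eqref{clt} holds along any sequence on which $\Gamma_{n,1}\to0$. By passing to subsequences, it holds in probability whenever $\Gamma_{n,1}\to0$ in probability.

Assume (D), and write $q_j=G^{-1}(u_j)$ with $u_j$ i.i.d.\ uniform on $(0,1)$. If $q_{(i)}<2q$, then $u_{(i)}\le G(2q)\le CG(q/2)\le Cu_{(1)}$. So the number of such $i$ is tight. Consequently, if $\sqrt n(q_{(2)}-q_{(1)})\to\infty$ in probability, then $\Gamma_{n,1}\to0$ in probability.

Conversely, suppose that \eqref{clt} holds in probability but the gap condition fails. By the tightness just shown, there are $K$, $k\ge2$ and a subsequence along which the event
\[
\{\sqrt n\,(q_{(2)}-q_{(1)})\le K,\ \Gamma_{n,k}=0\}
\]
has probability bounded below. We may assume that \eqref{clt} holds almost surely along this subsequence. With positive probability the event occurs infinitely often. When it occurs, $E\Lambda=O(\sqrt n)$ and
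\[
\Lambda\ge\tfrac12\big(W_i(T)+W_{i'}(T)\big)-O(\sqrt n),
\]
where $j_i$ and $j_{i'}$ are the two best columns. By Theorem 2, $N(0,1)$ would then stochastically dominate $N(-C,1/2)$ for some $C$. This is false in the far left tail.

Finally, (a) implies (D). Under (a) and (T), Lemma 3.4 of [GTW3] states that for every $\eta>0$ there is $\delta>0$ such that $q_{(1)}\le(1-\delta)q_{(2)}$ with probability at least $1-\eta$ for large $n$. Since $\sqrt n\,q_{(1)}\to\infty$, the gap condition follows.
\end{proof}

\section{Almost sure convergence}

The following lemma completes the proof of Theorem 1. Its proof uses dyadic blocks of sample sizes, as does Lemma 6.1 of [GTW3].

\begin{lemma}
Under {\rm(T)} and {\rm(L)}, $\Gamma_{n,1}\to0$ almost surely.
\end{lemma}

\begin{proof}
Take $\nu$ from (L), let $\phi(u)=\sqrt u\log^{\nu/2}(1/u)$, and write $q_j=G^{-1}(u_j)$ as before. The indices in the sum for $\Gamma_{n,1}$ are $2\le i\le k_n$, where $k_n=o(n)$ by Lemma 4.1. For large $n$ and these $i$, (L) gives
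\begin{equation}\label{lip}
q_{(i)}-q_{(1)}\ge c\,\big(\phi(u_{(i)})-\phi(u_{(1)})\big).
\end{equation}
Choose $\theta>0$ with $1+3\theta<\nu/2$. We claim that almost surely, for large $n$,
\begin{equation}\label{three}
u_{(2)}\le\frac{\log^\theta n}n,\qquad
\sqrt{u_{(2)}}-\sqrt{u_{(1)}}\ge\frac1{\sqrt n\log^{1+2\theta}n},\qquad
u_{(i)}\ge\frac i{8n}\quad(i\ge\log^{2\theta}n).
\end{equation}
Consider all $n\in[2^d,2^{d+1})$ together. The first inequality fails for one of them with probability $O(e^{-cd^\theta})$. If it holds and the second fails, then two of the first $2^{d+1}$ variables lie in $[0,Cd^\theta2^{-d}]$ at distance at most $C2^{-d}d^{-1-3\theta/2}$. This has probability $O(d^{-1-\theta/2})$. If the third fails at $i$, then at least $i$ of the first $2^{d+1}$ variables are below $i2^{-d}/8$. This has probability at most $(e/4)^i$, and we sum over $i\ge cd^{2\theta}$. All three bounds are summable in $d$, which proves the claim.

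By \eqref{lip} and \eqref{three}, $\sqrt n\,(q_{(2)}-q_{(1)})\ge c\log^{\nu/2-1-2\theta}n$. So the terms with $i<\log^{2\theta}n$ contribute $O(\log^{1+3\theta-\nu/2}n)=o(1)$ to $\Gamma_{n,1}$. For the other terms the right side of \eqref{lip} is at least $c\,\phi(i/n)$. They contribute at most
\[
C\sum_{i\le k_n}\frac1{i\log^{\nu/2}(n/i)}=O\big(\log^{1-\nu/2}(n/k_n)\big)=o(1).\qedhere
\]
\end{proof}

When $\nu=2$, the two best columns are nearly tied infinitely often. We show that this makes the left tail of $H$ too thin. Condition (T) now fails, so we use only Sections 2 and 3.

\begin{lemma}
Let $G$ be as in Theorem 3. Almost surely there is a sequence $n\to\infty$ along which $q_{(2)}-q_{(1)}=o(n^{-1/2})$, $q_{(3)}\ge2q_{(1)}$, and $\|A\|\le C\sqrt n$ for every $A\subset[1,n]$ with $|A|\le n^{4/5}$.
\end{lemma}

\begin{proof}
Take $n=n_d=(d!)^4$ and $x_n=n^{-1/2}\log n$. Then $nG(x_n)\to4$, and $G'$ is of order $1/(nx_n)$ on $[x_n,4x_n]$. For a set $A$ of columns put
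\[
Q(A)=\int_{x_n}^{n^{-1/10}}\sqrt{\#\{j\in A:q_j\le x\}}\,\frac{dx}{x^2}.
\]
The integral of $\sqrt{G(x)}\,x^{-2}$ over this range is at most $\log5$. Call the columns in $(n_{d-1},n_d]$ new and the earlier ones old.

Consider the event that exactly two new columns have $q_j\le4x_n$, and that these two values lie in $[x_n,2x_n]$ at distance at most $n^{-1/2}/\log\log d$. Its probability is at least $c/(d\log d\log\log d)$. Given this event, the mean number of new columns with $q_j\le x$ is at most $2+nG(x)$. By Jensen's and Markov's inequalities, $Q(\text{new})\le C\sqrt n$ with conditional probability at least $1/2$. The combined events are independent for different $d$ and their probabilities have infinite sum, so infinitely many occur.

The probability that an old column has $q_j\le4x_n$ is $O(d^{-4})$, and the probability that $Q(\text{old})>\sqrt n$ is $O(d^{-2})$. So these events occur only finitely often. Along the resulting sequence the first two claims hold, and
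\[
\|A\|\le Q(\text{old})+Q(\text{new})+n^{1/10}\sqrt{|A|}\le C\sqrt n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 3]
Since $\Var H=O(n)$, any centering that gives a standard normal limit equals $EH+o(\sqrt n)$. So it suffices to consider \eqref{clt}. Fix an environment as in Lemma 6.2, and suppose \eqref{clt} holds for a sequence of values of $\alpha$ tending to $0$. By a diagonal argument, we can choose $n\to\infty$ from that lemma, and $m$ with $m/n\to\infty$ slowly, so that
\begin{equation}\label{diag}
m\le n\log n,\qquad q_{(2)}-q_{(1)}\le m^{-1/2},\qquad
\frac{H-EH}{\sigma\sqrt m}\overset d\longrightarrow N(0,1).
\end{equation}

Let $B=\{j_1,j_2\}$ consist of the two best columns. After $q_{(1)}$ is added to every $\e_{i,j}$, the costs outside $B$ are at least $q_j/2$, and $D\le C\sqrt N$ for the optimal path by \eqref{insert}. There are at most $N^{3/4}\le n^{4/5}$ heavy columns. By \eqref{occ2} and Lemma 6.2, the mean time in those outside $B$ is $O(\sqrt{Nn})=o(N)$. By Lemma 3.2,
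\begin{equation}\label{junta}
E\big|H-E(H\mid\F_B)\big|=o(\sqrt m).
\end{equation}

Let $h=\lceil m/8\rceil$. For $r$ supported on $B$ with $|r|\le m$, let $Z_r$ be the maximum of $w^B(\ell)$ over paths of height $m$ with $r_j\le\ell_j<r_j+h$ for $j\in B$. Then $H^B$ is the maximum of at most $81$ such variables. By \eqref{max2} and Lemma 2.4, some $r$ has $EZ_r\ge EH-C\sqrt m$. Move all of $r$ into column $j_1$, or all of it into column $j_2$. By \eqref{shift} and \eqref{diag}, either move changes $EZ_r$ by at most $\sqrt m$. The two maximizers $\ell^1$ and $\ell^2$ so obtained are independent of $\F_B$, and
\[
Ew^B(\ell^i)\ge EH-C\sqrt m,\qquad \ell^1_{j_2}<h,\qquad \ell^2_{j_1}<h.
\]

For a site $e$ in the columns of $B$, let $a^i_e$ be the probability that $\ell^i$ collects $\e_e$, and put $a_e=(a_e^1+a_e^2)/2$. Then $\sum_e(a_e^i)^2\le m$ and $\sum_ea_e^1a_e^2\le2h$, so $\sum_ea_e^2\le m/2+h\le3m/4$. Condition the inequality $H\ge(w(\ell^1)+w(\ell^2))/2$ on $\F_B$. This gives
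\[
E(H\mid\F_B)-EH\ge\sum_ea_e(\e_e-E\e_e)-C\sqrt m-2\max_e|\e'_e-E\e'_e|,
\]
where $e$ ranges over the sites of the columns of $B$ up to row $m$. The last term has mean $O(m^{1/4})$. Along a further subsequence, Lyapunov's theorem shows that the sum, divided by $\sigma\sqrt m$, converges in law to $N(0,v)$ with $v\le3/4$. By \eqref{diag} and \eqref{junta}, $N(0,1)$ stochastically dominates $N(-C,v)$ for some $C$. This is false in the far left tail.
\end{proof}

\begin{center}REFERENCES\end{center}
\begin{description}\itemsep1pt

\item[{[Ale]}] K.~S.~Alexander, {\it A note on some rates of convergence in first-passage percolation.} Ann.\ Appl.\ Probab.\ 3 (1993), 81--90.

\item[{[Bar]}] Yu.~Baryshnikov, {\it GUEs and queues.} Probab.\ Theory Relat.\ Fields 119 (2001), 256--274.

\item[{[BKS]}] I.~Benjamini, G.~Kalai, O.~Schramm, {\it First passage percolation has sublinear distance variance.} Ann.\ Probab.\ 31 (2003), 1970--1978.

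\item[{[BLM]}] S.~Boucheron, G.~Lugosi, P.~Massart, ``Concentration Inequalities.'' Oxford University Press, 2013.

\item[{[DHS]}] M.~Damron, J.~Hanson, P.~Sosoe, {\it Sublinear variance in first-passage percolation for general distributions.} Probab.\ Theory Relat.\ Fields 163 (2015), 223--258.

\item[{[EJS]}] E.~Emrah, C.~Janjigian, T.~Sepp\"al\"ainen, {\it Flats, spikes and crevices: the evolving shape of the inhomogeneous corner growth model.} Electron.\ J.\ Probab.\ 26 (2021). arXiv:1908.09319.

\item[{[Emr]}] E.~Emrah, {\it Limit shape and fluctuations for exactly solvable inhomogeneous corner growth models.} Ph.D.\ thesis, University of Wisconsin--Madison, 2016. arXiv:1612.08521.

\item[{[Fri]}] E.~Friedgut, {\it Boolean functions with low average sensitivity depend on few coordinates.} Combinatorica 18 (1998), 27--35.

\item[{[Gra]}] B.~T.~Graham, {\it Sublinear variance for directed last-passage percolation.} J.\ Theoret.\ Probab.\ 25 (2012), 687--702.

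\item[{[GTW1]}] J.~Gravner, C.~A.~Tracy, H.~Widom, {\it Limit theorems for height fluctuations in a class of discrete space and time growth models.} J.\ Statist.\ Phys.\ 102 (2001), 1085--1132.

\item[{[GTW2]}] J.~Gravner, C.~A.~Tracy, H.~Widom, {\it A growth model in a random environment.} Ann.\ Probab.\ 30 (2002), 1340--1368.

\item[{[GTW3]}] J.~Gravner, C.~A.~Tracy, H.~Widom, {\it Fluctuations in the composite regime of a disordered growth model.} Commun.\ Math.\ Phys.\ 229 (2002), 433--458. (A sequel to [GTW2].)

\item[{[GW]}] P.~W.~Glynn, W.~Whitt, {\it Departures from many queues in series.} Ann.\ Appl.\ Probab.\ 1 (1991), 546--572.

\item[{[LS]}] H.~Lin, T.~Sepp\"al\"ainen, {\it Properties of the limit shape for some last passage growth models in random environments.} arXiv:1009.4967.

\item[{[Mar]}] J.~B.~Martin, {\it Limiting shape for directed percolation models.} Ann.\ Probab.\ 32 (2004), 2908--2937.

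\item[{[SK]}] T.~Sepp\"al\"ainen, J.~Krug, {\it Hydrodynamics and platoon formation for a totally asymmetric exclusion model with particlewise disorder.} J.\ Statist.\ Phys.\ 95 (1999), 525--567.

\end{description}

\end{document}
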